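\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\YY}{\mathcal{Y}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{On Brendle's gluing theorem for the Yang-Mills equations in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Throughout this paper, $M$ is a closed Riemannian manifold of dimension $n\geq4$, and $S$ is a
smooth closed minimal submanifold of codimension $4$. By the work of G.~Tian \cite{Ti},
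solutions of the Yang-Mills equations
\[D_A^*F_A=0\]
with bounded energy can concentrate only along a rectifiable set of codimension $4$. Under a
suitable hypothesis on the limit, this set is minimal in a generalized sense. S.~Brendle
\cite{Br1} studied the converse problem of finding solutions which concentrate along $S$, and
reduced it to a system of equations on $S$. We give a short proof of his theorem.

\medskip

A set of gluing data $(v,\lambda,J,\omega)$ consists of a normal vector field $v$, a positive
function $\lambda$ on $S$, and an $SU(2)$-structure $(J,\omega)$ on the Euclidean bundle $NS$.
We orient $NS$ so that $\mathfrak{su}(NS)=\Lambda^2_-NS$. For small $\varepsilon>0$, the data
determine an approximate solution $A$. Near $S$, its restriction to each normal fibre is the
basic instanton with centre $\varepsilon v$ and scale $\varepsilon\lambda$ (see Section 4).

\medskip

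The indices $i,j$ are tangential, $\alpha,\beta$ are normal, and $p,q$ run over both ranges.
Repeated indices are summed. Exactly one connection $\nabla'$ on $NS$ preserves $(J,\omega)$
and differs from the normal connection $\nabla$ by a $1$-form with values in $\Lambda^2_+NS$.
We write $\nabla'_ie_\alpha=\nabla_ie_\alpha+\theta_{i,\alpha\beta}\,e_\beta$ and
$|\theta|^2=\theta_{i,\alpha\beta}\theta_{i,\alpha\beta}$. The Jacobi operator of $S$ is
$\Delta+Q$, where
\[Q_{\alpha\beta}=h_{ij,\alpha}\,h_{ij,\beta}+R_{i\alpha\beta i}\]
in terms of the second fundamental form $h$ and the curvature $R$ of $M$. To each set of gluing
data we associate the section
\[\Xi_0=\Big(\Delta v+Qv,\ \ \frac{\Delta\lambda}{\lambda}+\frac14\tr Q-\frac14|\theta|^2,\ \
\frac1{\lambda^2}\nabla_i(\lambda^2\theta_i)\Big)\]
of the bundle $V=NS\oplus\R\oplus\Lambda^2_+NS$.

\medskip

Fix $0<\gamma<1$ and $1<\nu\leq\frac98$. For an integer $K\geq1$, we call the data $K$-bounded
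if $v$, $\lambda$ and $(J,\omega)$ have $\CC^{2,\gamma}$-norm at most $K$ and
$\inf\lambda\geq1/K$. All constants may depend on $M$, $S$, $\gamma$, $\nu$ and $K$. The space
$\CC^{k,\gamma}_\nu(M)$ is the H\"older space with weight $(\varepsilon+\dist(\cdot,S))^\nu$
defined in Section 4.

\begin{theorem}[Brendle \cite{Br1}]\label{main}
Assume that $H^1(M;\R)=0$. For every $\varepsilon>0$ there is a map $\Xi_\varepsilon$ from
gluing data of class $\CC^{2,\gamma}$ to sections of $V$ of class $\CC^\gamma$ which has the
following properties on $K$-bounded data.

\smallskip

(i) $\|\Xi_\varepsilon(v,\lambda,J,\omega)-\Xi_0(v,\lambda,J,\omega)\|_{\CC^\gamma(S)}
\leq C\varepsilon^{\frac1{64}}$.

\smallskip

(ii) Whenever $\Xi_\varepsilon(v,\lambda,J,\omega)=0$, there is a Yang-Mills connection
$\tilde A=A+a$ with $\|a\|_{\CC^{2,\gamma}_\nu(M)}\leq C\varepsilon^2$.
\end{theorem}

The substance of the theorem lies in the range $\varepsilon\leq\varepsilon_0(K)$. There we
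obtain the stronger estimate
\begin{equation}\label{better}
\|\Xi_\varepsilon-\Xi_0\|_{\CC^1(S)}\leq C\varepsilon^{\frac14}.
\end{equation}
Unlike the argument in \cite{Br1}, ours does not need $\gamma$ to be small.

\medskip

To explain the proof, put $\tilde A=A+a$ and consider the gauge-fixed operator
\begin{equation}\label{Y}
\YY(a)=D_{\tilde A}^*F_{\tilde A}+D_{\tilde A}D_{\tilde A}^*a=D_A^*F_A+\LL_Aa+\NN(a).
\end{equation}
Here $\NN(a)$ has the form $a*\nabla_Aa+a*a*a$, and in an orthonormal frame
\begin{equation}\label{L}
(\LL_Aa)_p=(\nabla_A^*\nabla_Aa)_p+\mathrm{Ric}_{pq}\,a_q-2\,[F_{A,pq},a_q].
\end{equation}
The operator $\LL_A$ has an approximate kernel, made up of $1$-forms $Z\xi$ indexed by the
sections $\xi$ of $V$. Let $\PP=Z\Pi$ be the fibrewise orthogonal projection onto it. Most of
the work in \cite{Br1} goes into constructing a right inverse of $(\mathrm I-\PP)\LL_A$. We
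avoid this construction by solving the unconstrained equation
\begin{equation}\label{penal}
\YY(a)=Z(\Xi_0-t\,\Pi a),\qquad t=\varepsilon^{-\frac54},
\end{equation}
and setting $\Xi_\varepsilon=\Xi_0-t\,\Pi a$. Just as in \cite{Br1}, we then have
$(\mathrm I-\PP)\YY(a)=0$ and $\Xi_\varepsilon=\Pi\YY(a)$.

\medskip

Equation \eqref{penal} has two advantages. First, its linearization $\LL_A+t\PP$ is Fredholm of
index zero, so an a priori estimate suffices to invert it. No model problem has to be solved,
and no local solutions have to be patched together. Second, $\Pi a$ satisfies an equation on $S$
with principal part $-\Delta+t$. A pointwise bound on the error in this equation yields both the
a priori estimate and \eqref{better}.

\medskip

In Section 2, we collect the facts we need about the basic instanton. In Section 3, we deduce a
Liouville theorem from the mean value inequality.

\medskip

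In Section 4, we define $A$ and find a pointwise formula for $D_A^*F_A$.

\medskip

In Section 5, we invert $\LL_A+t\PP$, and in Section 6 we treat the nonlinear equation.

\medskip

In Section 7, we read off $\Xi_0$ from the formula of Section 4 and finish the proof. No
integral has to be evaluated. The computation includes the terms involving $Q$, which are left
to the reader in \cite{Br1}.

\medskip

The approximate solutions, the weighted spaces, the projection and the gauge-fixing argument
are taken from \cite{Br1}, although we use no result of that paper. Related constructions were
carried out by F.~Pacard and M.~Ritor\'e \cite{PR} in codimension one, by M.~Badran and
M.~del Pino \cite{BP} in codimension two, and by Badran \cite{Ba} in codimension three. For
first order instanton equations in codimension four, see Brendle \cite{Br2} and T.~Walpuski
\cite{Wa1,Wa2}. We follow Walpuski in combining a global blow-up estimate with a commutator
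estimate for the projection. The formula for $\DD\DD^*$ in Section 2 has been used in gluing
since the work of C.~H.~Taubes \cite{Ta}. For a kernel of finite dimension, adding the
projection to the linearized operator is a classical device of E.~Schmidt (see \cite{VT}). The
point here is to give the projection a coefficient between $\varepsilon^{-1}$ and
$\varepsilon^{-2}$.

\section{The linearized equations at the basic instanton}

We identify $2$-forms on $\R^4$ with skew matrices, so that
$(u\wedge u')_{\alpha\beta}=u_\alpha u'_\beta-u_\beta u'_\alpha$. The subalgebras $\Lambda^2_+$
and $\Lambda^2_-=\mathfrak{su}(2)$ commute, and we have
\begin{equation}\label{alg}
r^2=-\tfrac14\,r_{\alpha\beta}r_{\alpha\beta}\quad(r\in\Lambda^2_+),\qquad
2\,(z\wedge\zeta z)^-=-|z|^2\zeta\quad(\zeta\in\Lambda^2_-).
\end{equation}
The basic instanton of scale $s$ and its curvature are given at $z\in\R^4$ by
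\[B(u)=\frac{2\,(z\wedge u)^-}{s^2+|z|^2},\qquad
F(u,u')=\frac{4s^2\,(u\wedge u')^-}{(s^2+|z|^2)^2}.\]
The form $F$ is anti-self-dual, and for a numerical constant $c>0$
\begin{equation}\label{conf}
\langle F(u,\cdot),F(u',\cdot)\rangle=\frac{c\,s^4}{(s^2+|z|^2)^4}\,\langle u,u'\rangle.
\end{equation}

For a $1$-form $a$ with values in $\mathfrak{su}(2)$, let
$\DD a=(D_B^*a,\sqrt2\,(D_Ba)^+)$. Since $F^+=0$, the standard Weitzenb\"ock formulae
\cite[Chapter 6]{FU} read
\begin{equation}\label{weitz}
(\DD^*\DD a)_\alpha=-D_\beta D_\beta a_\alpha-2\,[F_{\alpha\beta},a_\beta],\qquad
\DD\DD^*=-D_\beta D_\beta.
\end{equation}

We write $(\dv\Phi)_\beta=D_\alpha\Phi_{\alpha\beta}$, so that $\dv F=0$. For a symmetric
matrix $\tau$, put
\[\tau\cdot F=\tau F+F\tau-\tfrac12(\tr\tau)\,F,\]
where $F=(F_{\alpha\beta})$ is viewed as a matrix with entries in $\mathfrak{su}(2)$. The form
$\tau\cdot F$ is self-dual. Indeed, in an oriented eigenbasis of $\tau$ the components $F_{12}$
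and $F_{34}$ are multiplied by the opposite numbers
$\pm\frac12(\tau_1+\tau_2-\tau_3-\tau_4)$, and likewise for the other two pairs.

\medskip

Let $\mathcal X$ be the $8$-dimensional space of vector fields $X=w+Tz$, where $w\in\R^4$ and
$T=\mu+r$ with $\mu\in\R$ and $r\in\Lambda^2_+$.

\begin{lemma}\label{modes}
Let $X=w+Tz\in\mathcal X$ and $b=F(X,\cdot)$. Then $\DD b=0$ and
\[(D_Bb)(X,\cdot)=\dv\big((X\otimes X)\cdot F\big)-F(TX,\cdot).\]
\end{lemma}

\textbf{Proof.}
We have $D_\beta b_\beta=T_{\alpha\beta}F_{\alpha\beta}=0$. By the Bianchi identity,
\[D_Bb=X_\alpha D_\alpha F+T^tF+FT=X_\alpha D_\alpha F+2\mu F,\]
and this form is anti-self-dual. Hence $\DD b=0$. Next,
\[\big((X\otimes X)\cdot F\big)_{\alpha\beta}
=X_\alpha b_\beta-X_\beta b_\alpha-\tfrac12|X|^2F_{\alpha\beta}.\]
Taking the divergence, and differentiating the relation $X_\alpha b_\alpha=0$, we find
\begin{align*}
\dv\big((X\otimes X)\cdot F\big)_\beta
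&=X_\alpha D_\alpha b_\beta+4\mu\,b_\beta-T_{\beta\alpha}b_\alpha-F(T^tX,e_\beta),\\
(D_Bb)(X,e_\beta)&=X_\alpha D_\alpha b_\beta+T_{\alpha\beta}b_\alpha.
\end{align*}
Since $T+T^t=2\mu$, the difference is $F(TX,e_\beta)$. \qed

\medskip

We shall remove a singularity twice, in the following way. Suppose that $u$ solves a smooth
linear elliptic system of order $m$ away from a closed submanifold of codimension $4$, and that
$|u|=O(\dist^{-\sigma})$ with $\sigma<4-m$. Cutting off a test function at distance $\ell$ from
the submanifold causes an error $O(\ell^{4-m-\sigma})$. So $u$ is a distributional solution
across the submanifold, and is therefore smooth.

\medskip

The next result is classical. We recall how it follows from the index theorem, as in
\cite{AHS}.

\begin{proposition}\label{kernel}
If $\DD a=0$ and $|a|=O(|z|^{-\nu})$, then $a=F(X,\cdot)$ for some $X\in\mathcal X$.
\end{proposition}

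\textbf{Proof.}
By Lemma \ref{modes} and \eqref{conf}, it is enough to show that these solutions form a space
of dimension at most $8$. Let $\Sigma^\pm$ be the spinor bundles. After complexification,
$\Lambda^1=\Sigma^-\otimes\Sigma^+$ and
$\Lambda^0\oplus\Lambda^2_+=\Sigma^+\otimes\Sigma^+$. Since $\Sigma^+$ is flat of rank $2$, the
operator $\DD$ becomes two copies of the Dirac operator from
$\Sigma^-\otimes\mathfrak{su}(2)$ to $\Sigma^+\otimes\mathfrak{su}(2)$.

The connection $B$ extends to an anti-self-dual connection over $S^4$ with $c_2=1$. By
conformal covariance, a harmonic spinor $\psi=O(|z|^{-\nu})$ gives a harmonic spinor on
$S^4\setminus\{\infty\}$ of length
\[\big(\tfrac12(1+|z|^2)\big)^{\frac32}\,|\psi|=O\big(\dist(\cdot,\infty)^{\nu-3}\big).\]
The singularity is removable. On $S^4$, the Dirac operator has no cokernel by the Lichnerowicz
formula, because $F^+=0$ and the scalar curvature is positive. By the Atiyah-Singer theorem, its
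index is the second Chern number of the complexified adjoint bundle, which is $4$. The required
bound is therefore $2\cdot4=8$. \qed

\section{A Liouville theorem on $\R^{n-4}\times\R^4$}

We pull back the instanton of scale $1$ to $\R^{n-4}\times\R^4$, with coordinates $(x,z)$. The
restriction of a $1$-form $a$ to the fibres $\{x\}\times\R^4$ is denoted by $a^\perp$.

\begin{proposition}\label{liouville}
Let $\LL_Ba=0$ and $|a|\leq C(1+|z|)^{-\nu}$. If on every fibre $a^\perp$ is $L^2$-orthogonal
to the forms $F(X,\cdot)$, $X\in\mathcal X$, then $a=0$.
\end{proposition}

\textbf{Proof.}
By interior estimates, $a$ is smooth and $|\nabla_Ba|\leq C(1+|z|)^{-\nu}$. In view of
\eqref{L} and \eqref{weitz}, the equation splits into
\[\nabla_B^*\nabla_Ba_i=0,\qquad(-\Delta_x+\DD^*\DD)\,a^\perp=0.\]
Applying $\DD$ to the second equation gives $\nabla_B^*\nabla_B(\DD a^\perp)=0$. So the
functions $|a_i|^2$ and $|\DD a^\perp|^2$ are subharmonic on $\R^n$. They are bounded by
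$C(1+|z|)^{-2\nu}$, hence their averages over balls tend to zero as the radius tends to
infinity. By the mean value inequality they vanish. Proposition \ref{kernel} and the
orthogonality assumption now give $a^\perp=0$. \qed

\section{The approximate solutions and their error}

From now on, the gluing data are $K$-bounded and $\varepsilon$ is small in terms of $K$. Fix a
small $\delta>0$, and identify $U=\{(x,y)\in NS:|y|<3\delta\}$ with a neighbourhood of $S$ by
the exponential map. Let $\pi:U\to S$ be the projection. Choose a smooth function $\chi\geq0$
which equals $1$ on $[0,\delta]$ and $0$ on $[2\delta,\infty)$, and put
\[z=y-\varepsilon v,\qquad s=\varepsilon\lambda\,\chi(|y|).\]
Regarding $z$ as a section of $\pi^*NS$, we define an $SU(2)$-connection on this bundle by
\[D_A=\nabla'+A,\qquad A=\frac{2\,(z\wedge\nabla'z)^-}{s^2+|z|^2}.\]
For $|y|<\delta$, this is the connection of \cite[Section 4]{Br1}. If $\nabla'=d+\Gamma$ in an
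$SU(2)$-frame, then by \eqref{alg}
\begin{equation}\label{frame}
D_A=d+\frac{2\,(z\wedge dz)^-}{s^2+|z|^2}+\frac{s^2}{s^2+|z|^2}\,\Gamma.
\end{equation}
Where $z\neq0$, there is a unique $SU(2)$-frame with first vector $z/|z|$. We call it the outer
gauge. In this gauge $z\wedge dz=0$, so $D_A=d$ for $|y|\geq2\delta$. We use it to extend the
bundle and the connection trivially over the rest of $M$.

\medskip

Let $\Omega$ be the curvature of $\nabla'$. It has values in $\Lambda^2_-NS$, while $\theta$ has
values in the ideal $\Lambda^2_+NS$. Thus $\Omega$ is the $\Lambda^2_-$-part of the curvature of
$\nabla$, and in particular it is smooth.

\begin{lemma}\label{curv}
Let $\eta=s\,\nabla'z-z\,ds$. Then on $U$
\[F_A(u,u')=\frac{4\,(\eta(u)\wedge\eta(u'))^-}{(s^2+|z|^2)^2}
+\frac{s^2}{s^2+|z|^2}\,\pi^*\Omega(u,u').\]
\end{lemma}

\textbf{Proof.}
Given $x\in S$, take an $SU(2)$-frame of $NS$ with $\Gamma(x)=0$. Where $s>0$, the middle term
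in \eqref{frame} is the pull-back of the instanton of scale $1$ by the map $z/s$. Over $x$ we
have $d(z/s)=\eta/s^2$ and $d\Gamma=\Omega$, which gives the formula. Both sides vanish in the
interior of $\{s=0\}$, and both are continuous. \qed

\medskip

By \eqref{frame} and Lemma \ref{curv}, on each compact subset of $M\setminus S$ we have
\begin{equation}\label{outer}
\|D_A-d\|_{\CC^{1,\gamma}}+\|F_A\|_{\CC^{1,\gamma}}\leq C\varepsilon^2
\qquad\text{in the outer gauge.}
\end{equation}

Extend $|y|^2$ to a smooth function on $M$ which is positive off $S$, and let
$\rho=(\varepsilon^2+|y|^2)^{1/2}$. We define
\[\|a\|_{\CC^{k,\gamma}_\sigma(M)}
=\sup_M\Big(\sum_{l=0}^k\rho^{\sigma+l}\,|\nabla_A^la|
+\rho^{\sigma+k+\gamma}\,[\nabla_A^ka]_\gamma\Big).\]
The H\"older seminorm at a point is taken, using parallel transport, over the ball whose radius
is a fixed small multiple of $\rho$. We omit $k$ when $k=0$.

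\medskip

We now work on $U_0=\{|y|<\delta\}$, where $s=\varepsilon\lambda$. The adjoint bundle is
$\pi^*\Lambda^2_-NS$, and $\nabla'$ and $\nabla$ agree on it. On each fibre, $A$ is the basic
instanton in the variable $z$, and we use the symbols $F$, $\DD$, $\dv$ and $a^\perp$
fibrewise. The normal connection gives a splitting $TU=\pi^*TS\oplus\pi^*NS$. Components will
refer to a fixed finite family of smooth local orthonormal frames $e_i$ of $TS$ and $e_\alpha$
of $NS$. We let $D_i$ and $D_\alpha$ denote covariant derivatives with respect to $A$ and the
pulled-back connections of $TS$ and $NS$. The torsion of this connection on $TU$ vanishes except
on the pairs $(e_i,e_j)$, where it is vertical and $O(|y|)$.

\medskip

For $0\leq k\leq2$, we write $f=O_k(\varepsilon^m\rho^\sigma)$ if the components of $f$ satisfy
\[\|\partial_y^lf(\cdot,y)\|_{\CC^{k,\gamma}}\leq C_l\,\varepsilon^m\rho^{\sigma-l}
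\qquad\text{for all }l\geq0,\]
where the norm is the ordinary H\"older norm in $x$. For example, $z=O_2(\rho)$,
$s=O_2(\varepsilon)$ and $(s^2+|z|^2)^{-1}=O_2(\rho^{-2})$. Since
$\nabla'_iz=-\varepsilon\nabla_iv-\theta_iz$, it follows that
\begin{equation}\label{coeff}
A(e_\alpha)=O_2(\rho^{-1}),\qquad A(e_i)=O_1(1).
\end{equation}
Thus $D_\alpha$ lowers $\sigma$ by one, whereas $D_i$ lowers $k$ by one and preserves $\sigma$.
Put
\[T_i=\lambda^{-1}\nabla_i\lambda+\theta_i,\qquad X_i=\varepsilon\nabla_iv+T_iz=O_1(\rho),
\qquad b_i=F(X_i,\cdot).\]
On each fibre $X_i\in\mathcal X$. As $\eta(e_\alpha)=se_\alpha$ and $\eta(e_i)=-sX_i$, Lemma
\ref{curv} shows that the components of $F_A$ are
\begin{equation}\label{comp}
F_{\alpha\beta}=O_2(\varepsilon^2\rho^{-4}),\quad
F_{i\beta}=-b_i(e_\beta)=O_1(\varepsilon^2\rho^{-3}),\quad
F_{ij}=O_1(\varepsilon^2\rho^{-2}).
\end{equation}

\begin{proposition}\label{error}
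We have $\|D_A^*F_A\|_{\CC^\gamma_3(M)}\leq C\varepsilon^2$. Moreover, on $U_0$
\[(D_A^*F_A)^\perp=F(W,\cdot)+\dv\Phi+O_0(\varepsilon^2\rho^{-2}),\]
where $W=Qy+D_iX_i+T_iX_i$, and $\Phi=O_1(\varepsilon^2\rho^{-2})$ is self-dual on each fibre.
\end{proposition}

\textbf{Proof.}
The metric of $M$ has the usual Fermi expansion
\begin{align*}
g_{ij}&=\delta_{ij}+2h_{ij,\alpha}\,y_\alpha
+\big((h_\alpha h_\beta)_{ij}-R_{i\alpha\beta j}\big)\,y_\alpha y_\beta+O(|y|^3),\\
g_{i\alpha}&=O(|y|^2),\qquad g_{\alpha\beta}=\delta_{\alpha\beta}+\tau_{\alpha\beta},
\qquad\tau=O(|y|^2).
\end{align*}
Since $S$ is minimal,
\[\sqrt{\det g}=1+\tfrac12\tr\tau-\tfrac12\langle Qy,y\rangle+O(|y|^3).\]
Let $\hat F_{pq}=\sqrt{\det g}\;g^{pp'}g^{qq'}F_{p'q'}$. From \eqref{comp} we get
\begin{align*}
\hat F_{\alpha\beta}&=\big(1-\tfrac12\langle Qy,y\rangle\big)F_{\alpha\beta}
-(\tau\cdot F)_{\alpha\beta}+O_1(\varepsilon^2\rho^{-1}),\\
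\hat F_{i\beta}&=-b_i(e_\beta)+O_1(\varepsilon^2\rho^{-2}),\qquad
\hat F_{ij}=O_1(\varepsilon^2\rho^{-2}).
\end{align*}
Integration by parts against a test form gives
\begin{equation}\label{div}
\sqrt{\det g}\;g^{qp}\,(D_A^*F_A)_p=-D_p\hat F_{pq}+O_0(\varepsilon^2\rho^{-1}),
\end{equation}
the last term being the contraction of $\hat F_{ij}$ with the torsion. For $q=j$, the right
hand side is $O_0(\varepsilon^2\rho^{-3})$, because $b_j$ is divergence free on each fibre by
Lemma \ref{modes}. For $q=\beta$, we have
\begin{align*}
-D_\alpha\hat F_{\alpha\beta}&=F(Qy,e_\beta)+\dv(\tau\cdot F)_\beta
+O_0(\varepsilon^2\rho^{-2}),\\
-D_i\hat F_{i\beta}&=F(D_iX_i,e_\beta)+(D_iF)(X_i,e_\beta)+O_0(\varepsilon^2\rho^{-2}).
\end{align*}
The Bianchi identity gives
$D_iF_{\alpha\beta}=D_\alpha F_{i\beta}-D_\beta F_{i\alpha}=-(D_Bb_i)_{\alpha\beta}$. Hence, by
Lemma \ref{modes},
\[(D_iF)(X_i,\cdot)=F(T_iX_i,\cdot)-\dv\big((X_i\otimes X_i)\cdot F\big).\]
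So the vertical part of \eqref{div} has the asserted form, with
$\Phi=(\tau-X_i\otimes X_i)\cdot F$. In particular, all components of \eqref{div} are
$O_0(\varepsilon^2\rho^{-3})$. Removing the factor
$\sqrt{\det g}\;g^{qp}=\delta_{qp}+O(|y|)$ changes them by $O_0(\varepsilon^2\rho^{-2})$. This
proves the formula and the estimate on $U_0$. Away from $S$, the estimate follows from
\eqref{outer}. \qed

\section{Uniform estimates for the linearized operator}

Let $\kappa=\chi(4|z|)$, which is supported in $U_0$. For $\xi=(w,\mu,r)\in V$, we define
\[Z\xi=\kappa\,F(\varepsilon w+\mu z+rz,\cdot)\]
on vertical vectors, and $Z\xi=0$ on horizontal vectors. Since
$Z=O_2(\varepsilon^2\rho^{-3})$ and $\nu+2>3$,
\begin{equation}\label{Z}
\|Z\xi\|_{\CC^\gamma_{\nu+2}(M)}\leq C\varepsilon^2\,\|\xi\|_{\CC^\gamma(S)}.
\end{equation}
Let $Z^*$ be the adjoint of $Z:V_x\to L^2(NS_x)$ with respect to the Euclidean metric of the
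fibre, and let $G=\varepsilon^{-2}Z^*Z$. As $\int\varepsilon^2\rho^{-6}\,dy\leq C$, the matrix
$G$ is bounded in $\CC^{2,\gamma}(S)$. Integrating \eqref{conf} over $|z|\leq s$ shows that it
is uniformly positive definite. We put
\[\Pi b=\varepsilon^{-2}G^{-1}Z^*b^\perp,\qquad\PP=Z\Pi.\]
Then $\Pi Z\xi=\xi$, and
\[\Pi b(x)=\int_{NS_x}\langle b^\perp,\Psi\rangle\,dy,\qquad\Psi=O_2(\rho^{-3}),\]
where the kernel $\Psi$ has values in $V$. Consequently,
\begin{equation}\label{Pi}
\sup|\Pi b|\leq C_\sigma\,\varepsilon^{1-\sigma}\sup\rho^\sigma|b|\qquad\text{for }\sigma>1.
\end{equation}
On each fibre, the components of $\Psi$ have the form $\kappa F(X,\cdot)$ with
$X\in\mathcal X$. By Lemma \ref{modes}, $\DD\Psi$ is supported in
$\frac\delta4\leq|z|\leq\frac\delta2$, where it is bounded. An integration by parts gives
\begin{equation}\label{PiD}
|\Pi\DD^*\Phi|\leq C\sup_{\delta/4\leq|z|\leq\delta/2}|\Phi|
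\end{equation}
for every $\CC^1$ section $\Phi$ of $(\Lambda^0\oplus\Lambda^2_+)\otimes\mathfrak{su}(2)$ over
the fibre.

\medskip

In this section and the next, $\|a\|$ stands for $\|a\|_{\CC^{2,\gamma}_\nu(M)}$. We first show
that $\Pi$ nearly intertwines $\LL_A$ with $-\Delta$, where $\Delta$ is the Laplacian of the
normal connection on $V$.

\begin{lemma}\label{comm}
We have $\sup|\Pi\LL_Aa+\Delta\Pi a|\leq C\varepsilon^{-\nu}\|a\|$.
\end{lemma}

\textbf{Proof.}
Assume $\|a\|=1$. On $U_0$ we have $g^{pq}=\delta_{pq}+O(\rho)$, and the Levi-Civita connection
differs from the pulled-back connection by a fixed smooth tensor. By \eqref{comp},
$F_A=O(\rho^{-2})$ and $F_{i\beta}=O(\rho^{-1})$. Therefore \eqref{L} and \eqref{weitz} give
\[(\LL_Aa)^\perp=-D_iD_ia^\perp+\DD^*\DD a^\perp+O(\rho^{-\nu-1}).\]
By \eqref{PiD} and \eqref{Pi}, the images of the last two terms under $\Pi$ are $O(1)$ and
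$O(\varepsilon^{-\nu})$. Parallel transport in $NS$ preserves $dy$, so we may differentiate
under the integral sign:
\[\Delta\Pi a-\Pi(D_iD_ia^\perp)=\int_{NS_x}\big(2\,\langle D_ia^\perp,D_i\Psi\rangle
+\langle a^\perp,D_iD_i\Psi\rangle\big)\,dy.\]
The integrand is $O(\rho^{-\nu-4})$, hence the integral is $O(\varepsilon^{-\nu})$. \qed

\begin{proposition}\label{apriori}
For small $\varepsilon$, every $a\in\CC^{2,\gamma}_\nu(M)$ satisfies
\[\|a\|\leq C\,\big(\|\LL_Aa\|_{\CC^\gamma_{\nu+2}(M)}+\varepsilon^{\nu-1}\sup|\Pi a|\big).\]
\end{proposition}

\textbf{Proof.}
Rescale the balls in the definition of the norms to unit size. By \eqref{outer} and
\eqref{coeff}, the connection is then bounded in $\CC^{1,\gamma}$ in a suitable gauge. So the
interior Schauder estimates give
\[\|a\|\leq C\,\big(\|\LL_Aa\|_{\CC^\gamma_{\nu+2}(M)}+\sup\rho^\nu|a|\big).\]
If the proposition is false, there are sequences of numbers $\varepsilon\to0$, of $K$-bounded
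data and of forms $a$ (we suppress the index) such that
\[\max\rho^\nu|a|=1,\qquad\|a\|\leq C,\qquad
\|\LL_Aa\|_{\CC^\gamma_{\nu+2}(M)}+\varepsilon^{\nu-1}\sup|\Pi a|\to0.\]
Let $P$ be a point where the maximum is attained. From $\Delta_M\rho^2=8+O(|y|)$ and
$|\nabla\rho^2|^2=4|y|^2$ on $U$, we obtain
\[\Delta_M\rho^{-\nu}\leq\big({-\nu}(2-\nu)+C\rho\big)\,\rho^{-\nu-2},\]
and this holds on all of $M$ if $C$ is large. The function $|a|-\rho^{-\nu}$ has a maximum at
$P$. By Kato's inequality,
$-|\nabla_A^*\nabla_Aa|\leq\Delta_M|a|\leq\Delta_M\rho^{-\nu}$ at $P$. Using \eqref{L} and
$|F_A|\leq C\varepsilon^2\rho^{-4}$, we arrive at
\[0<\nu(2-\nu)\leq o(1)+C\rho(P)+C\varepsilon^2\rho(P)^{-2}.\]
Along a subsequence, we are therefore in one of the following two cases.

\medskip

(a) $\rho(P)$ is bounded away from zero. By \eqref{outer}, a subsequence of the forms $a$
converges in the outer gauge, in $\CC^2_{\mathrm{loc}}(M\setminus S)$, to a nonzero
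$\mathfrak{su}(2)$-valued $1$-form annihilated by $d^*d+dd^*$. The limit is
$O(\dist(\cdot,S)^{-\nu})$ with $\nu<2$, so it extends to a harmonic form on $M$. This is
impossible, since $H^1(M;\R)=0$.

\medskip

(b) $\rho(P)\leq C\varepsilon$. Let $x_0=\pi(P)$ and $s_0=\varepsilon\lambda(x_0)$. Take normal
coordinates on $S$ at $x_0$ together with the coordinates $y_\alpha$, and dilate by $1/s_0$
about $(x_0,\varepsilon v(x_0))$. The points $P$ stay in a bounded set, and the rescaled metrics
converge to the Euclidean metric. The connections converge to $B$ in $\CC^1_{\mathrm{loc}}$,
because $v$ and $\lambda$ are bounded in $\CC^1$ and $A(e_i)=O_1(1)$. Along a subsequence, the
components of $s_0^\nu a$ converge in $\CC^2_{\mathrm{loc}}$ to those of a form $\bar a\neq0$
with $\LL_B\bar a=0$ and $|\bar a|\leq C(1+|z|)^{-\nu}$.

Since $G$ is bounded, $\varepsilon^{\nu-3}Z^*a^\perp\to0$ uniformly on $S$. In the rescaled
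variables, this says that the fibre integrals of $s_0^\nu a^\perp$ against
$\kappa F(X,\cdot)$ tend to zero for $X\in\mathcal X$. The integrands are dominated by
$C(1+|z|)^{-\nu-3}$, which is integrable as $\nu>1$. Hence $\bar a^\perp$ is orthogonal to all
$F(X,\cdot)$ on every fibre, contrary to Proposition \ref{liouville}. \qed

\medskip

Recall that $t=\varepsilon^{-\frac54}$. We measure right hand sides in the norm
\[\|b\|_*=\|b\|_{\CC^\gamma_{\nu+2}(M)}+\varepsilon^\nu\sup|\Pi b|.\]

\begin{proposition}\label{inverse}
For small $\varepsilon$, the operator
$\LL_A+t\PP:\CC^{2,\gamma}_\nu(M)\to\CC^\gamma_{\nu+2}(M)$ is bijective. If
$(\LL_A+t\PP)\,a=b$, then
\[\|a\|+\varepsilon^\nu\,t^{\frac12}\,\|\Pi a\|_{\CC^1(S)}\leq C\,\|b\|_*.\]
\end{proposition}

\textbf{Proof.}
The operator differs from the invertible operator $\nabla_A^*\nabla_A+1$ by a compact one. It
has index zero, and so only the estimate needs proof.

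Let $\xi=\Pi a$. Applying $\Pi$ to the equation and using Lemma \ref{comm}, we get
\[|{-\Delta\xi}+t\xi|\leq m,\qquad\text{where }m=C\varepsilon^{-\nu}(\|b\|_*+\|a\|).\]
At a maximum of $|\xi|$ we have $\langle\Delta\xi,\xi\rangle\leq0$. It follows that
$|\xi|\leq m/t$, and hence $|\Delta\xi|\leq2m$, everywhere on $S$. The interior gradient
estimate on balls of radius $t^{-\frac12}$ then gives
\begin{equation}\label{grad}
\|\xi\|_{\CC^1(S)}\leq C\,t^{-\frac12}\,m.
\end{equation}
We insert $\LL_Aa=b-tZ\xi$ into Proposition \ref{apriori} and use \eqref{Z}. The result is
\[\|a\|\leq C\|b\|_*+C\,\big(\varepsilon^{2-\nu}\,t^{\frac12}+\varepsilon^{-1}t^{-1}\big)\,
(\|b\|_*+\|a\|).\]
Since $\nu\leq\frac98$, both $\varepsilon^{2-\nu}t^{\frac12}$ and $\varepsilon^{-1}t^{-1}$ are
at most $\varepsilon^{\frac14}$. Thus $\|a\|\leq C\|b\|_*$ for small $\varepsilon$, and
\eqref{grad} gives the bound for $\Pi a$. \qed

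\section{The nonlinear equation}

\begin{proposition}\label{nonlinear}
Let $\xi_0$ be a section of $V$ such that
\[\|\xi_0\|_{\CC^\gamma(S)}\leq C_0,\qquad\sup|\Pi(D_A^*F_A)-\xi_0|\leq C_0\,\varepsilon.\]
For small $\varepsilon$, there is a $1$-form $a$ with
\[\YY(a)=Z(\xi_0-t\,\Pi a),\qquad\|a\|\leq C\varepsilon^2,\qquad
\|t\,\Pi a\|_{\CC^1(S)}\leq C\varepsilon^{\frac14}.\]
Here $C$ and the bound on $\varepsilon$ may also depend on $C_0$.
\end{proposition}

\textbf{Proof.}
Put $f=Z\xi_0-D_A^*F_A$. By \eqref{Z}, Proposition \ref{error} and the hypotheses,
$\|f\|_*\leq C\varepsilon^2+C_0\varepsilon^{\nu+1}\leq C\varepsilon^2$. According to \eqref{Y},
we have to find a fixed point of the map
\[a\mapsto(\LL_A+t\PP)^{-1}\big(f-\NN(a)\big).\]
Let $\|a\|,\|a'\|\leq\varepsilon^{\frac32}$. We use \eqref{Pi} with $\sigma=\nu+2$, and then the
form of $\NN$ and the inequality $\rho\geq\varepsilon$, to obtain
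\begin{align*}
\|\NN(a)-\NN(a')\|_*&\leq C\varepsilon^{-1}\,\|\NN(a)-\NN(a')\|_{\CC^\gamma_{\nu+2}(M)}\\
&\leq C\varepsilon^{-1}\big(\varepsilon^{1-\nu}\varepsilon^{\frac32}
+\varepsilon^{2-2\nu}\varepsilon^3\big)\,\|a-a'\|
\leq C\varepsilon^{\frac38}\,\|a-a'\|.
\end{align*}
By Proposition \ref{inverse}, the map is a contraction of the ball
$\|a\|\leq\varepsilon^{\frac32}$. Its fixed point satisfies $\|a\|\leq C\varepsilon^2$, and so
$\|f-\NN(a)\|_*\leq C\varepsilon^2$. The same proposition now gives
$\|t\,\Pi a\|_{\CC^1(S)}\leq C\varepsilon^{2-\nu}t^{\frac12}\leq C\varepsilon^{\frac14}$. \qed

\begin{lemma}\label{gauge}
A form $a\in\CC^{2,\gamma}_\nu(M)$ satisfies $\YY(a)=0$ if and only if
$D_{\tilde A}^*F_{\tilde A}=0$ and $D_{\tilde A}^*a=0$.
\end{lemma}

\textbf{Proof.}
By Lemma \ref{curv}, $F_{\tilde A}$ is of class $\CC^{1,\gamma}$. For a $\CC^2$ section $\phi$
of the adjoint bundle, the invariance of the inner product gives
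\[\int_M\langle D_{\tilde A}^*F_{\tilde A},D_{\tilde A}\phi\rangle
=\int_M\langle F_{\tilde A},[F_{\tilde A},\phi]\rangle=0.\]
By approximation, the left hand side also vanishes for $\phi=D_{\tilde A}^*a$. The two terms of
$\YY(a)$ are thus orthogonal in $L^2$, and $\YY(a)=0$ forces both to vanish. In that case
$\int_M|\phi|^2=\int_M\langle D_{\tilde A}\phi,a\rangle=0$. The converse is clear. \qed

\section{The leading term of the balancing condition}

It remains to check that we may take $\xi_0=\Xi_0$ in Proposition \ref{nonlinear}.

\begin{proposition}\label{balance}
We have $\sup|\Pi(D_A^*F_A)-\Xi_0|\leq C\varepsilon$.
\end{proposition}

\textbf{Proof.}
Apply $\Pi$ to the formula in Proposition \ref{error}. The remainder contributes
$O(\varepsilon)$ by \eqref{Pi}. As $\Phi$ is self-dual, $\dv\Phi$ is a constant multiple of
$\DD^*(0,\Phi)$, and it contributes $O(\varepsilon^2)$ by \eqref{PiD}.

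We turn to $F(W,\cdot)$. Since $D_iz=-\varepsilon\nabla_iv$, the terms
$\varepsilon T_i\nabla_iv$ in $D_iX_i$ and $T_iX_i$ cancel, and
\[W=\varepsilon\,(\Delta v+Qv)+(\nabla_iT_i+T_iT_i+Q)\,z.\]
By \eqref{alg}, $\theta_i\theta_i=-\frac14|\theta|^2$. Therefore
\[\nabla_iT_i+T_iT_i=\frac{\Delta\lambda}{\lambda}-\frac14|\theta|^2
+\frac1{\lambda^2}\nabla_i(\lambda^2\theta_i).\]
In other words, $W=\varepsilon w+\mu z+rz+Q^\circ z$, where $(w,\mu,r)=\Xi_0$ and $Q^\circ$ is
the trace-free part of $Q$. As $F=O(\varepsilon^2)$ where $\kappa\neq1$, we get
\[F(W,\cdot)=Z\Xi_0+F(Q^\circ z,\cdot)+O(\varepsilon^2).\]
The matrix $Q^\circ$ is symmetric and trace-free, so for $X\in\mathcal X$ the function
$\langle Q^\circ z,X\rangle$ has mean zero on every sphere centred at $z=0$. Since $\kappa$ is
radial, \eqref{conf} shows that $\Pi F(Q^\circ z,\cdot)=0$. Hence
$\Pi F(W,\cdot)=\Xi_0+O(\varepsilon)$ by \eqref{Pi}. \qed

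\medskip

\textbf{Proof of Theorem \ref{main}.}
For $K$-bounded data we have $\|\Xi_0\|_{\CC^\gamma(S)}\leq C$. By Proposition \ref{balance},
there is $\varepsilon_0(K)\in(0,1)$ such that Proposition \ref{nonlinear} applies with
$\xi_0=\Xi_0$ for all $\varepsilon\leq\varepsilon_0(K)$. With the resulting form $a$, we define
\[\Xi_\varepsilon=\Xi_0-t\,\Pi a.\]
This section is of class $\CC^\gamma$ and satisfies \eqref{better}, which implies (i).
Furthermore, $\YY(a)=Z\Xi_\varepsilon$ and $Z$ is injective. By Lemma \ref{gauge},
$\Xi_\varepsilon$ vanishes if and only if $\tilde A=A+a$ is a Yang-Mills connection with
$D_{\tilde A}^*a=0$. This gives (ii).

The remaining values of $\varepsilon$ are a matter of convention. We may assume that
$\varepsilon_0(K)$ decreases and the constants increase with $K$. Given a set of data, let $K_0$
be the least integer for which it is $K_0$-bounded. For $\varepsilon\leq\varepsilon_0(K_0)$ we
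use the definition above, in which $K$ does not appear. For larger $\varepsilon$ we put
$\Xi_\varepsilon=(0,1,0)$. Then (ii) is vacuous. For $K\geq K_0$ we have
$\varepsilon>\varepsilon_0(K)$, so (i) holds after enlarging $C$. \qed

\medskip

\textbf{Remark.}
For fixed $\varepsilon\leq\varepsilon_0(K)$, the map $\Xi_\varepsilon$ is continuous on
$K$-bounded data. Indeed, the outer gauges of nearby data are $\CC^{2,\gamma}$-close on
$\{\delta\leq|y|<3\delta\}$, and interpolating between them identifies the adjoint bundles. The
connection and its curvature then depend continuously on the data in $\CC^{1,\gamma}$. The
operators $Z$ and $\Pi$ also vary continuously, and hence so does the fixed point of the uniform
contraction in Proposition \ref{nonlinear}. By \eqref{better}, $\Xi_\varepsilon-\Xi_0$ is
therefore a compact map into $\CC^\gamma(S)$.

\end{document}
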